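# Sharp charge bounds and the minimum black hole mass in scalar Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive non-perturbative bounds on the scalar charge $Q$ and the mass $M$ of static black holes in scalar Gauss-Bonnet gravity. For any coupling $\alpha f(\phi)$, a black hole with monotone hair obeys $(Q/M)^2\le 48+\frac{16}{9}\ln(1+\alpha\Delta f/M^2)$, where $\Delta f$ is the variation of $f$ across the exterior. The coefficient $16/9$ is optimal. The ratio $Q/M$ can be large only if $\phi^3\,df/d\phi$ is nearly constant over many e-folds of $\phi$. For the Gaussian couplings $f\propto1-e^{-\gamma\phi^2}$ we prove that $Q/M$ is bounded uniformly in $\gamma$, and that the minimum mass allowed by hyperbolicity is of order $\sqrt\alpha/\gamma$. Hyperbolicity, however, does not bound the charge. For a rational coupling we construct weakly coupled, hyperbolic, radially stable black holes with $M/\sqrt\alpha\to0$ and $Q/M\to\infty$.

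## I. Introduction

Gravitational waves from compact binaries constrain the scalar charge of black holes (BHs), since a difference in the charge per unit mass $d=Q/M$ of the two bodies drives dipole radiation [1]. It is then natural to ask how large $d$ can be.

We shall address this question in scalar Gauss-Bonnet (sGB) gravity,

$$S=\frac12\int d^4x\sqrt{-g}\Big(R-\frac12(\nabla\phi)^2+\alpha f(\phi)\,\mathcal G\Big),\tag{1}$$

where $\mathcal G$ is the Gauss-Bonnet invariant, $\alpha>0$ and $G=c=1$. For exponential and linear couplings, hairy BHs exist only above a minimum mass [2,3]. In models of spontaneous scalarization [4,5] they can be arbitrarily small, but their radial [6] and axial [7] perturbation equations eventually lose hyperbolicity. Well-posedness is guaranteed at weak coupling [8].

The closest earlier work is that of Rossi, Gualtieri and Sotiriou [9], who studied numerically the general Gaussian couplings [10]

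$$f=\frac{1}{8\gamma}\big(1-e^{-\gamma\phi^2}\big).\tag{2}$$

They fitted the threshold of radial hyperbolicity by $M\simeq0.2337\sqrt\alpha/\gamma$, leaving the exponent unexplained. They also found $d\lesssim2.5$, and concluded that lowering the minimum mass in this way does not enhance observable effects. A later numerical study [11] found that at large $\gamma$ hyperbolicity is first lost in the axial sector. Exact identities for $Q$ are known [12,13], but we are not aware of a bound on $d$ for a general coupling.

The aim of this article is to obtain such bounds, and to determine how far the conclusion of [9] extends. With $\zeta=\alpha/M^2$, we shall prove the following.

1. For every coupling, $d^2$ grows at most as $\frac{16}{9}\ln(\zeta\Delta f)$ on solutions with monotone hair, and hyperbolic BHs attain this growth (Theorem 1).
2. On the same solutions, $d$ is bounded in terms of the shape of $f$ alone. For (2) the bound is uniform in $\gamma$ and $M$ (Theorem 2).
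3. For (2), and for a family of couplings with power-law tails, the minimum mass of nodeless hyperbolic BHs is of order $\sqrt\alpha/\gamma$ (Theorems 3 and 4).
4. For $f=\phi^2/(8+4\gamma\phi^2)$ there are hyperbolic, radially stable BHs with $d^4\simeq48\gamma^{-2}\zeta\ln\zeta$, which is unbounded (Theorem 4).

The paper is organized as follows. Section II introduces the equations and the hyperbolicity conditions. Section III contains the results, which are discussed in Sec. IV. The constructions are carried out in the appendices.

## II. Theoretical framework

### A. Action and field equations

Let $\xi=\alpha f(\phi)$ and

$$ds^2=-N^2dt^2+d\ell^2+r^2d\Omega^2 .$$

A dot denotes $d/d\ell$, a prime $d/dr$, a subscript $\phi$ a derivative with respect to $\phi$, and a subscript $h$ a horizon value. We define

$$b=\dot r,\quad B=b^2,\quad u=1-B,\quad v=-4\dot\xi,\quad \rho=r+bv,$$

$$p=\tfrac14r^2\dot\phi^2,\quad q=-r^2N\dot\phi,\quad W=8u\dot N,$$

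$$P_1=2rb-uv,\qquad P_2=\rho\dot N+bN .$$

Since $r^2N\mathcal G=-\dot W$, the action (1) reduces to the Lagrangian $N(1+B-p)+2rb\dot N-uv\dot N$. The radial constraint and the equations for $N$, $r$ and $\phi$ are

$$\dot N(2\rho b-uv)=N(u+p),\tag{3a}$$

$$\dot P_1=1+B-p,\tag{3b}$$

$$\dot P_2=b\dot N-Np/r,\tag{3c}$$

$$\dot q=-\xi_\phi\dot W=r^2N\xi_\phi\mathcal G.\tag{3d}$$

The effective metric $\mathcal C_{\mu\nu}=g_{\mu\nu}-4\nabla_\mu\nabla_\nu\xi$ has eigenvalues

$$c_t=1+v\dot N/N,\qquad c_r=1+\dot v,\qquad c_\theta=\rho/r .$$

With $\nu=b\dot N/N$, Eqs. (3a)–(3c) read

$$2\rho\nu=c_tu+p,\qquad \rho B'=c_ru-p,\qquad \rho\frac{\ddot N}{N}=-c_r\nu-\frac{c_tB'}2-\frac pr .\tag{4}$$

Substituting them in $\dot W=8(u\ddot N-N\nu B')$ gives

$$\mathcal G=\frac{4}{r^2\rho^2}\Big[3c_rc_tu^2+2pu(c_r-c_t+c_\theta)-p^2\Big].\tag{5}$$

### B. Background solutions

By a BH we mean a solution for which $N^2$, $B$ and $\phi$ are smooth on $r\ge r_h$, with $N^2$ and $B$ positive except for simple zeros at $r_h$. At infinity we require the differentiable expansions $N^2,B=1-2M/r+O(r^{-2})$ and $\phi=Q/r+O(r^{-2})$. We have shifted $\phi$ so that it vanishes at infinity, and we set $f(0)=0$.

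A BH is *monotone* if $\dot\phi\le0$ and $\dot\xi\le0$, after a reflection of $\phi$ if needed. Then $v,q\ge0$ and $\Delta f=f(\phi_h)$. It is *nodeless* if $\phi>0$.

Two facts will be used repeatedly. First, if $\rho>0$ then $u>0$, because $\rho u'+c_ru=p\ge0$ and $u_h=1$. Second, at the horizon $c_t=c_r=r_hB'>0$ and $2\ddot\phi=-\xi_\phi\mathcal G$. Hence $c_r=1+24\xi_\phi^2c_r^2/r_h^4$ there, which gives the regularity condition [2,4]

$$96\,\xi_\phi(\phi_h)^2\le r_h^4 .\tag{6}$$

Besides general couplings, we shall consider the family

$$U\equiv\frac{\xi_\phi}{\phi}=\frac\alpha4\Big(1+\frac ym\Big)^{-m},\qquad y=\gamma\phi^2,\qquad 2\le m\le\infty .\tag{7}$$

The case $m=\infty$ is (2). The case $m=2$ is $f=\phi^2/(8+4\gamma\phi^2)$, a form used in numerical work in [14]. All members have the same scalarization threshold.

The letters $c,C$ denote positive constants which may change from line to line. They may depend on $m$, but not on $\alpha$, $\gamma$ or the solution. We write $x\asymp x'$ for $cx'\le x\le Cx'$.

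### C. Perturbations and hyperbolicity

Reall [15] showed that the physical characteristic covectors of a Horndeski theory are the zeros of a quadratic times a quartic polynomial. For the action (1) the quadratic is $\mathcal C^{-1}(k,k)$, and the quartic is

$$\mathcal Q=c_tc_rc_\theta^2\,\mathcal C^{-1}(k,k)\,k^2-16\xi_\phi^2\,(2\mathcal C_{\mu\kappa}\mathcal C_{\nu\lambda}-\mathcal C_{\mu\nu}\mathcal C_{\kappa\lambda})T^{\mu\nu}T^{\kappa\lambda},$$

where $T^{\mu\nu}={}^*\!R^{*\mu\alpha\nu\beta}k_\alpha k_\beta$. For radial $k$, in the static orthonormal frame, $\mathcal Q$ contains the factor

$$\Big[1-\frac{16\xi_\phi^2u}{r^2\rho^2}(3c_tu+2p)\Big]k_r^2-\Big[1-\frac{16\xi_\phi^2u}{r^2\rho^2}(3c_ru-2p)\Big]k_t^2 .$$

This is the symbol of the radial perturbation equation studied in [6,9].

We call a BH *hyperbolic* if two conditions hold throughout the exterior:

- $c_t,c_r,c_\theta>0$, which are the axial conditions of [7,16];
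- for each nonzero spatial covector, $\mathcal Q$ has four real nonzero roots $k_t$.

Let $\sigma$ be $|\xi_\phi|$ times the largest Riemann component, in absolute value, in the static frame. Weak coupling means that $\sigma$ and the $|c_i-1|$ are small.

**Lemma 1.** *There is $\sigma_0>0$ such that a BH with $c_t,c_r,c_\theta\in[\frac12,2]$ and $\sigma\le\sigma_0$ is hyperbolic.*

*Proof.* By time reversal, $\mathcal Q$ is a quadratic polynomial in $k_t^2$. For small $\sigma$, its leading coefficient and its value at $k_t=0$ are positive.

Now let $\mathcal C^{-1}(k,k)=0$. Since $T^{\mu\nu}k_\nu=0$, the form in $T$ reduces to $2T^{ij}T_{ij}-(T^i{}_i)^2\ge0$, where the indices run over the two-plane transverse to $k$ with respect to $\mathcal C$. Thus $\mathcal Q\le0$ at a positive value of $k_t^2$, and both roots $k_t^2$ are positive. ∎

**Lemma 2.** *A hyperbolic BH on which $f_\phi>0$ is monotone. In particular, nodeless hyperbolic BHs of the family (7) are monotone.*

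*Proof.* By (5), $\mathcal G>0$ wherever $p=0$, including the horizon. By (3d), $q>0$ just outside the horizon, and $\dot q>0$ at any later zero of $q$. So there is no such zero. ∎

## III. Results

### A. Charge per unit mass

#### An exact sum rule

We introduce

$$s=\frac r\rho,\qquad X=r\rho\dot N,\qquad Y=\tfrac12Nuv,$$

$$\mathcal M=rP_2-\tfrac12NP_1=X+Y,\qquad Z=r^2(P_2^2-N^2).$$

Using (3a),

$$Z=X^2+2rbNX-r^2N^2u=\tfrac14q^2+X^2+2sXY .\tag{8}$$

At infinity, $\mathcal M\to M$ and $Z\to M^2+Q^2/4$.

We differentiate with (3b) and (3c), and eliminate $p$ with (3a). This gives

$$\dot{\mathcal M}=uv\dot N=-\tfrac12W\dot\xi,\tag{9}$$

$$\frac{\dot Z}{2r}=b(P_2^2-N^2)+(rb\dot N-Np)P_2-rN\dot N=v\dot N\big[2buN+(u-B)\rho\dot N\big].$$

The second identity can be written as

$$rZ'=8sXY-2(1-s)X^2+2(1-s)X^2\,\frac uB .\tag{10}$$

Equation (9) is a differential form of the Smarr relation (see e.g. [13]). For constant $\xi$, Eq. (10) expresses the conservation of $M^2+Q^2/4$ on the Janis–Newman–Winicour solution [17]. Its useful feature in general is that no second derivative of $\xi$ appears.

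**Lemma 3.** *A monotone BH has $r_h<4M$ and $Z(4M)\le9M^2$. For $r\ge4M$,*

$$\tfrac58\le N\le1,\qquad \tfrac23\le b\le1,\qquad W\le\frac{40M^2}{r^3},\qquad Z-M^2\le\frac{q^2}4\le Z,\tag{11}$$

$$-2M^2\le rZ'\le6M^2\min\Big\{s,\,1-s,\,\frac4{27}\Big\}+\frac{10M^3}{r}.\tag{12}$$

*Proof.* We have $0<s\le1$ and $u>0$, so by (3a) $\dot N$ never vanishes. Hence $X>0$ and $Y\ge0$, and (9) gives $X+Y\le M$.

Equation (3a) also gives $rNu\le2bX$. Therefore

$$sY\le(1-s)X,\qquad \frac1b-b\le\frac{2M}{rN}.\tag{13}$$

It follows that

$$N'=\frac{sX}{r^2b}\le\frac M{r^2}\Big(1+\frac{2M}{rN}\Big).$$

Integrating inwards, $1-N\le M/r+2M^2/r^2$ as long as $N\ge\frac12$. Thus $N\ge\frac58$ down to $r=4M$, and $r_h<4M$. In this region (13) gives $b\ge\frac23$ and $u/B\le5M/r$. The bound on $W=8usX/r^2$ follows. The bounds on $Z(4M)$ and $q$ follow from the two forms of (8).

Finally, the first inequality in (13) implies

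$$8sXY-2(1-s)X^2\le6sXY,\qquad sXY\le(1-s)X^2,\qquad s\le\frac X{X+Y}.$$

We also have $sXY\le sM^2$ and $X^2Y/(X+Y)\le\frac4{27}M^2$. Inserting these in (10) gives (12). ∎

#### Arbitrary couplings

**Theorem 1.** *For any coupling function, every monotone BH satisfies*

$$d^2\le48+\frac{16}9\ln(1+\zeta\Delta f).\tag{14}$$

*There is a family of smooth couplings with monotone hyperbolic BHs for which $\zeta\Delta f\to\infty$ and $d^2\ge\frac{16}9\ln(\zeta\Delta f)-C$.*

*Proof.* Let $\bar r^2=16(M^2+\xi_h)$, and integrate (12) from $4M$ to infinity. The last term contributes $\frac52M^2$. On $[4M,\bar r]$ the first term contributes at most $\frac89M^2\ln(\bar r/4M)$. Beyond $\bar r$ we use $1-s\le-4\xi'/r$, so that it contributes at most $24M^2\xi_h/\bar r^2\le\frac32M^2$. Thus

$$1+\frac{d^2}4\le9+\frac52+\frac32+\frac49\ln\Big(1+\frac{\xi_h}{M^2}\Big),$$

which is (14). The optimal family is constructed in Appendix C. ∎

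For most couplings the logarithm is absent. To see this, define the *plateau width*

$$\mathcal N=\sup_{\lambda>0}\int_{\{0<\phi<\phi_h:\ \lambda\le\phi^3f_\phi\le2\lambda\}}\frac{d\phi}\phi .$$

It is the largest number of e-folds of $\phi$ over which $\phi^3f_\phi$ stays within a factor of two.

**Theorem 2.** *There is an absolute constant $C$ such that every monotone BH satisfies*

$$d^2\le C(1+\mathcal N),\qquad r^2\phi^2\le C(1+\mathcal N)M^2\quad\text{for }r\ge4M .$$

*Proof.* Let $Z_*=\sup_{r\ge4M}Z$. By (11), $q\le2\sqrt{Z_*}$ for $r\ge4M$. Since $-\phi'=q/(r^2Nb)$, also $\phi\le C\sqrt{Z_*}/r$. It therefore suffices to bound $Z_*$, and we may assume $Z_*>24M^2$.

Choose $r_2$ with $Z(r_2)\ge\frac34Z_*$. Let $r_1\in(4M,r_2)$ be the last radius before $r_2$ at which $Z=\frac12Z_*$. By the lower bound in (12), $Z\ge\frac12Z_*$ on all of $[r_1,2r_2]$, so $q\ge\sqrt{Z_*}$ there. On $[r_1,r_2]$ we thus have $\phi\asymp-r\phi'\asymp\sqrt{Z_*}/r$, and

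$$w\equiv\frac1s-1=\frac{4B\xi_\phi|\phi'|}r\asymp\frac{\alpha\,\phi^3f_\phi}{Z_*}.$$

Each set $\{2^j\le w<2^{j+1}\}$ in this interval therefore has measure at most $C\mathcal N$ with respect to $dr/r$. Since $\min\{s,1-s\}\le\min\{w,1/w\}$, Eq. (12) gives

$$\tfrac14Z_*\le Z(r_2)-Z(r_1)\le CM^2\mathcal N\sum_{j\in\mathbb Z}2^{-|j|}+\tfrac52M^2 .\qquad∎$$

For the family (7),

$$\frac{d\ln(\phi^3f_\phi)}{d\ln\phi}=4-\frac{2y}{1+y/m}.$$

This slope depends only on $y$, and decreases from $4$ to $4-2m$. If $m>2$, it stays away from zero outside a bounded interval of $\ln y$, so $\mathcal N\le C$. Hence **for the Gaussian couplings, and for every $m>2$, the ratio $d$ is bounded uniformly in $\gamma$, $\alpha$ and $M$** on monotone BHs, whether or not they are hyperbolic.

For $m=2$, instead, $\phi^3f_\phi$ tends to a constant, and $\mathcal N$ grows like $\ln(\sqrt\gamma\,\phi_h)$.

### B. Hyperbolicity and minimum mass

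#### Lower bound

**Theorem 3.** *Let $2<m\le\infty$ and $\gamma\ge1$. Every nodeless hyperbolic BH of the family (7) satisfies $M\ge c\sqrt\alpha/\gamma$.*

*Proof.* The BH is monotone by Lemma 2. We may assume $M^2\le\alpha/(8e^2)$. For $y\le1$ we have $\alpha/(4e)\le U\le\alpha/4$ and $\xi\le\alpha\phi^2/8$.

*Case $y_h\le1$.* Equation (6) and $r_h<4M$ give $\phi_h\le CM^2/\alpha$, so $\xi_h\le CM^2$. Let $W_*=\max W$. Integrating (9) gives $M\le W_*(r_h^2/8+\xi_h/2)$, so $W_*\ge c/M$. By (11) there is $r_1\in[4M,CM]$ beyond which $W\le W_*/(2e)$.

Set $\omega=q/\phi$ and $\Omega=\omega+UW$. Equation (3d) gives

$$\dot\Omega=W\dot U+\frac{\omega^2}{r^2N}\ge\frac{\omega^2}{r^2}.$$

For $r\ge r_1$, monotonicity of $\Omega$ gives $\Omega\ge\alpha W_*/(4e)\ge2UW$. Hence $\omega\ge\Omega/2$ and $\Omega'\ge\Omega^2/(4r^2)$. Since $\Omega$ is finite at every radius, $\Omega(r_1)\le4r_1$. It follows that $\alpha\le CM^2$.

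*Case $y_h>1$.* The condition $c_r>0$ reads $\dot v>-1$, so

$$4\xi=\int_\ell^\infty v\,d\ell\ge\tfrac12v^2 .$$

Where $y\le1$, this yields $|\dot\phi|=v/(4\xi_\phi)\le e/\sqrt\alpha$. The shell $\frac14\le y\le1$ therefore has proper thickness at least $\sqrt{\alpha/\gamma}/(2e)$. We now bound this thickness from above.

Consider first the part of the shell with $r\ge4M$. Theorem 2 gives $\phi\le CM/r$, so $r\le CM\sqrt\gamma$. As $b\ge\frac23$, this part has thickness at most $CM\sqrt\gamma$.

In the part with $r\le4M$ we have $p\le\frac12$, so $\dot P_1\ge\frac12$ by (3b). The subset where $b\ge\frac12$ has length at most $8M$. Where $b<\frac12$, Eq. (3a) implies $v(1-3B)<2rb$. Hence $v<4r$ and $-16M<P_1<4M$, and this subset has length at most $40M$.

Altogether, $\sqrt{\alpha/\gamma}\le CM\sqrt\gamma$. ∎

#### Small hyperbolic black holes

**Theorem 4.** *Let $2\le m\le\infty$. There are $\varepsilon_0,a_0>0$ such that, whenever*

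$$\varepsilon\equiv\frac{\sqrt\alpha}{\gamma r_h}\le\varepsilon_0,\qquad \frac{\alpha}{r_h^2}\ge a_0,$$

*the coupling (7) admits a nodeless monotone BH of horizon radius $r_h$ with the following properties.*

*(i) It has $2M=r_h[1+O(\varepsilon)]$. Throughout the exterior, $c_t,c_r,c_\theta=1+O(\varepsilon)$ and $\sigma=O(\sqrt\varepsilon)$. In particular, it is weakly coupled and hyperbolic.*

*(ii) It has no exponentially growing radial mode.*

*(iii) If $m=2$, then*

$$d^4=\frac{48\,\zeta\ln\zeta}{\gamma^2}\Big[1+O\big(\varepsilon+(\ln\zeta)^{-1/4}\big)\Big].\tag{15}$$

The proof is in Appendices A and B. The theorem has two consequences.

First, let $M_{\min}$ be the infimum of the masses of nodeless hyperbolic BHs. Taking $\varepsilon=\varepsilon_0$ and using Theorem 3, for $2<m\le\infty$ and all large $\gamma$ we obtain

$$c\,\frac{\sqrt\alpha}\gamma\le M_{\min}\le C\,\frac{\sqrt\alpha}\gamma .\tag{16}$$

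Second, for $m=2$ take $\varepsilon=(\ln\gamma)^{-1/4}$ and let $\gamma\to\infty$. Then

$$\frac M{\sqrt\alpha}\simeq\frac{(\ln\gamma)^{1/4}}{2\gamma}\to0,\qquad d^4\simeq384\sqrt{\ln\gamma}\to\infty,$$

while the coupling becomes arbitrarily weak everywhere in the exterior.

## IV. Discussion and conclusions

The proof of Theorem 3 explains the exponent in (16). The coupling (2) changes by an amount of order $\alpha/\gamma$ where $\phi\sim\gamma^{-1/2}$, and hyperbolicity requires this change to be spread over a distance $\sqrt{\alpha/\gamma}$. Because $d$ is bounded, the change takes place within a radius $M\sqrt\gamma$. The two lengths are compatible only if $M\gtrsim\sqrt\alpha/\gamma$.

The bound on the charge has a different origin: it comes from the shape of the tail of $f$. The rational coupling has the same quadratic term as the Gaussian and also saturates, yet it allows arbitrarily large $d$ for stable, weakly coupled BHs. The conclusion of [9] about the charge therefore holds for all Gaussian couplings, but not for sGB gravity in general. The general statement is the logarithmic bound (14).

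Our constants are not optimized, except for $16/9$ in (14) and $48$ in (15). In particular, we do not recover the numerical values $0.2337$ and $2.5$ of [9]. The lower bound in (16) uses the axial conditions, which are the ones found to fail first at large $\gamma$ [11]. We have not derived it from radial hyperbolicity alone. Non-radial mode stability, rotation and the Ricci coupling considered in [9] are not treated here.

## Appendix A: Existence and charge

We prove parts (i) and (iii) of Theorem 4, in units $r_h=1$.

### 1. Local solutions

With $D=\rho+2u\xi'$ we have

$$\nu=\frac{u+p}{2D},\qquad c_t=1-4\nu\xi',\qquad c_r=1-4\xi_\phi\ddot\phi-4B\xi_{\phi\phi}\phi'^2 .$$

The scalar equation is

$$\ddot\phi+(\nu+2B/r)\phi'+\xi_\phi\mathcal G=0,\qquad \ddot\phi=B\phi''+\tfrac12B'\phi' .\tag{A1}$$

Fix a small absolute constant $\eta$, and consider the region

$$|ru-1|<\tfrac12,\qquad \frac{|\xi_\phi|}{r^3}+\frac{|\xi'|}r+|\xi_{\phi\phi}|\phi'^2+r^3\phi'^2<\eta .\tag{A2}$$

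After (5) is inserted, (A1) is linear in $\ddot\phi$ with coefficient $1+O(\eta^2)$. Together with (4), it gives a system

$$B'=\beta,\qquad B\phi''=H,$$

where $\beta$ and $H$ are smooth functions of $(r,B,\phi,\phi')$. The lapse follows from $(\ln N)'=\nu/B$. Equation (3c) then holds by the Bianchi identity, since $D\ne0$. In the region (A2),

$$c_i=1+O(\eta),\qquad B',\,2\nu=\frac ur[1+O(\eta)],\qquad \mathcal G=\frac{12u^2}{r^4}[1+O(\eta)].\tag{A3}$$

In particular $B\asymp(r-1)/r$ and $\mathcal G\asymp r^{-6}$.

Solutions are orbits of the vector field $(B,B\beta,B\phi',H)$. At $r=1$, $B=0$ and $\xi_\phi=0$, one has $\beta=1$ and $H=-\phi'$. So for each $\phi_h$ with small $\xi_\phi(\phi_h)$ there is a unique equilibrium with small $\phi'$. Its eigenvalues are $0$, $0$, $\beta>0$ and $\partial H/\partial\phi'<0$.

The unstable manifold of this equilibrium is a solution that is smooth at the horizon and depends continuously on the data. Since $2\nu=\beta=1/D$ at the horizon, $N^2$ has a simple zero.

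### 2. A priori estimates

Fix $\bar r\ge8$ with $\bar r^4\ge64\alpha$, and normalize $N(\bar r)=1$. Suppose that on $[1,\bar r]$ the solution obeys (A2) and $\phi>0$, and that $\omega=q/\phi$ satisfies $\omega(\bar r)\le\bar r$. Then $q$ and $U$ increase with $r$, and

$$\omega'=\frac{r^2NU\mathcal G}b+\frac{\omega^2}{r^2Nb}.$$

The second term shows that $1/\omega-1/r$ decreases, so $\omega\le r$ throughout.

For $r\le\bar r/4$, integrating the first term over $[2r,4r]$ gives $4r\ge cU(r)/r^3$. For $r\ge\bar r/4$ we have $U\le\alpha/4\le r^4$. Hence

$$U\le Cr^4 .\tag{A4}$$

Let $\Lambda=1+y/(1+y/m)$. From (7) and $m\ge2$,

$$\phi^j|\partial_\phi^j\xi_\phi|\le CU\phi\Lambda^j\quad(j=0,1,2),\qquad U\phi^4\Lambda^8\le C\varepsilon^2 .$$

Combining these with (A4),

$$\xi_\phi+\phi|\xi_{\phi\phi}|+\phi^2|\xi_{\phi\phi\phi}|\le C\sqrt\varepsilon\,r^3,\qquad \phi\xi_\phi+\phi^2|\xi_{\phi\phi}|\le C\varepsilon r^2 .\tag{A5}$$

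We next claim that

$$|\phi'|\le C\sqrt\varepsilon\,\frac{1+\ln r}{r^2},\qquad |\phi'|\le C\frac\phi r .\tag{A6}$$

By (3d), $q'\le C\sqrt\varepsilon N/(rb)$. Since $N$ increases and $B\asymp(r-1)/r$, integration gives $q\le C\sqrt\varepsilon Nb(1+\ln r)$. This is the first bound.

On $[1,2]$, the same integration with $\xi_\phi\le C\phi_h$ gives $|\phi'|\le C\phi_h$. This proves the second bound on some interval $[1,1+c]$. Beyond that interval $Nb\asymp1$, and the bound follows from $\omega\le r$.

By (A5) and (A6), the first term of the sum in (A2) is $O(\sqrt\varepsilon)$ and the other three are $O(\varepsilon)$. Moreover, (4) gives

$$(\rho u)'=p-2B'\xi'u,$$

whose integral is $O(\varepsilon)$. So $ru=1+O(\varepsilon)$. For small $\varepsilon$, the conditions (A2) therefore hold with a fixed margin. The errors in (A3) are in fact $O(\varepsilon)$, because $\xi_\phi/r^3$ enters them quadratically.

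### 3. Shooting

Let $\mathcal S$ be the open set of values $\phi_h$ whose solution exists on $[1,\bar r]$ and satisfies (A2), $\phi>0$ and $\omega(\bar r)<\bar r$.

As $\phi_h\to\infty$ the derivatives of $\xi$ vanish, and the solution tends to Schwarzschild with a constant scalar. So $\mathcal S$ contains a maximal interval $(\phi_*,\infty)$. If $a_0$ is large, (A4) at the horizon forces $y_h>1$ on $\mathcal S$, so $\phi_*>0$.

By the estimates above, the solution with $\phi_h=\phi_*$ exists on $[1,\bar r]$, satisfies (A2) and is positive. Since $\phi_*\notin\mathcal S$, it must have $\omega(\bar r)=\bar r$, that is, $\phi(\bar r)=q(\bar r)/\bar r$. With (A6) this gives

$$\phi\le C\sqrt\varepsilon\,(1+\ln r)/r .\tag{A7}$$

Now let $\bar r\to\infty$ along a sequence on which $\phi_*$ converges. The limit is a positive solution on $[1,\infty)$ that obeys all these estimates, with $N\to1$ and $\phi\to0$.

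At large $r$ we have $0<q'\le C\alpha\phi/r^4$, so $q\to Q\in(0,\infty)$. The equations for $\rho u$ and $N$ then give the required expansions, with $2M=1+O(\varepsilon)$. By (4) the curvature is $O(r^{-3})$, so $\sigma=O(\sqrt\varepsilon)$. Lemma 1 completes the proof of (i).

### 4. The charge for $m=2$

Here

$$U=\frac\alpha{(2+y)^2},\qquad \xi_\phi=\frac{\varepsilon^2}{\phi^3}\Big(\frac y{2+y}\Big)^2 .$$

By (A4), $1-Cr^2/\sqrt\alpha\le\phi^3\xi_\phi/\varepsilon^2\le1$. For $r\ge2$ we have $N,b=1+O(1/r)$, so

$$q'=12\,\xi_\phi\,r^{-4}\,[1+O(\varepsilon+1/r)] .$$

The bound $\omega\le r$, and the integral of $-\phi'=q/(r^2Nb)$ with $q'\le C\sqrt\varepsilon/r$, give

$$q\le r\phi\le(1+C/r)(q+C\sqrt\varepsilon).$$

Therefore

$$(q^4)'\le\frac{48\varepsilon^2}r\Big(1+C\varepsilon+\frac Cr\Big),$$

$$\big[(q+C\sqrt\varepsilon)^4\big]'\ge\frac{48\varepsilon^2}r\Big(1-C\varepsilon-\frac Cr-\frac{Cr^2}{\sqrt\alpha}\Big).$$

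We integrate the second inequality from $2$ to $\alpha^{1/4}$, and use $Q\ge q$. We integrate the first from $2$, where $q=O(\sqrt\varepsilon)$, to $(\alpha\ln\alpha)^{1/4}$. Beyond that radius $q'\le C\alpha Q/r^5$, so $q$ grows by at most $CQ/\ln\alpha$. The two bounds give

$$Q^4=12\varepsilon^2\ln\alpha\,\big[1+O\big(\varepsilon+(\ln\alpha)^{-1/4}\big)\big].$$

Since $2M=1+O(\varepsilon)$ and $\varepsilon^2=\alpha/\gamma^2$, this is (15).

## Appendix B: Radial stability

We prove part (ii) of Theorem 4 by finding a positive supersolution. The mechanism is the decrease of $\xi_\phi/\phi$, which is familiar from sublinear elliptic equations [18].

### 1. The perturbation operator

Let $\chi=\delta\phi$ in the gauge with diagonal metric and areal radius $r$. The linearized $tr$ equation integrates to (see e.g. [16])

$$D\,\delta B=4u\big[\nu\xi_\phi\chi-B(\xi_\phi\chi)'\big]-\tfrac12r^2B\phi'\chi .\tag{B1}$$

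The radial equation [6] then has the form $\mathcal L\chi=K\partial_t^2\chi$. Here $\mathcal L$ is the linearization of (A1), with the metric perturbations eliminated by (B1), (4) and (5). Hyperbolicity gives $K>0$.

We need two more background estimates. Equations (A1), (A4) and (A6) give $r^2|\ddot\phi|\le C\phi$. We also have $r^2|\phi''|\le C\sqrt\varepsilon$. For $r\ge2$ this follows from (A7). On $[1,2]$, Eqs. (A5) and (A6) give

$$H'=\frac{\partial H}{\partial\phi'}\,\frac HB+O(\sqrt\varepsilon),\qquad \frac{\partial H}{\partial\phi'}<0,\qquad H(1)=0 .$$

Hence $|B\phi''|=|H|\le C\sqrt\varepsilon\,(r-1)$, as required.

Write $\|\chi\|=|\chi|+r|\chi'|+r^2B|\chi''|$. Then (B1) and (A5)–(A7) give

$$|\delta B|\le C\sqrt\varepsilon\,\|\chi\|,$$

$$\frac{|\delta u|+|\delta p|}u+\frac{|\delta\rho|+|\delta D|}r+\frac{|\delta\nu|}\nu+|\delta c_t|+|\delta c_r+4\xi_\phi\delta\ddot\phi|\le C\sqrt\varepsilon\,r\|\chi\| .$$

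By (4), $|\delta B'|\le Cr^{-2}(|\delta c_r|+\sqrt\varepsilon\,r\|\chi\|)$. We insert this in

$$\delta\ddot\phi=B\chi''+\tfrac12B'\chi'+\phi''\delta B+\tfrac12\phi'\delta B' .$$

The result is $|\delta\ddot\phi|\le C\|\chi\|/r^2$, and the last two terms are $O(\varepsilon/r^2)\|\chi\|$. Consequently $\delta c_r$ and $\delta\mathcal G/\mathcal G$ are $O(\sqrt\varepsilon\,r)\|\chi\|$. Collecting the terms of (A1),

$$\mathcal L\chi=\Delta\chi+\xi_{\phi\phi}\mathcal G\chi+O(\varepsilon/r^2)\|\chi\|,\tag{B2}$$

where $\Delta=B\partial_r^2+(\nu+B'/2+2B/r)\partial_r$.

### 2. The supersolution

Take $\chi_0=\phi^{1-y_0}r^{-y_0/2}$, with a small constant $y_0\in(0,1)$. The background estimates give $\|\chi_0\|\le C\chi_0$.

We have $\Delta\phi=-U\mathcal G\phi$ and, by (A3), $\Delta r^{-1/2}\le-\frac14r^{-5/2}$. Since $e^{-\psi}\Delta e^\psi=\Delta\psi+B\psi'^2$ is convex in $\psi$, Eq. (B2) gives

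$$\frac{\mathcal L\chi_0}{\chi_0}\le\big[\xi_{\phi\phi}-(1-y_0)U\big]\mathcal G-\frac{y_0}{4r^2}+\frac{C\varepsilon}{r^2}.$$

By (7), $\xi_{\phi\phi}\le U(1-\min\{y,1\})$. So the bracket is nonpositive where $y\ge y_0$, and is at most $y_0U$ elsewhere.

Let $r_*$ be the radius where $y=1$. Then (A4) gives $\alpha\le Cr_*^4$. Where $y<y_0$, Eq. (A6) gives $r\ge r_*y_0^{-c}$, and hence $U\mathcal G\le Cy_0^{4c}/r^2$. We fix $y_0$ so that this is at most $1/(8r^2)$. For small $\varepsilon$ it follows that $\mathcal L\chi_0<0$ everywhere.

A growing mode $e^{\lambda t}\chi(r)$ vanishes at the horizon and decays exponentially at infinity. The problem is of Sturm–Liouville type, so $\lambda>0$, and $\chi$ can be taken real and somewhere positive. Then $\chi/\chi_0$ has a positive interior maximum. At that point

$$0<\lambda^2K\chi=\mathcal L\chi\le(\chi/\chi_0)\,\mathcal L\chi_0<0,$$

which is a contradiction.

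## Appendix C: Optimality of the coefficient 16/9

We prescribe $w=bv/r$ as a function of $r$, and read off the coupling afterwards. Reconstructing $f$ from a solution is a standard device (see e.g. [19]).

### 1. The profile

Fix one Gaussian solution of Theorem 4, with small $\varepsilon$, mass $M_0$, charge $Q_0>0$ and profile $w_0$. Both $w_0$ and $rw_0'$ are $O(r^{-4})$. In this appendix constants may depend on this solution.

We keep the solution for $r\le r_1$, with $r_1$ large, and cut $w_0$ off smoothly on $[r_1,2r_1]$. Beyond $2r_1$ we let $w$ rise smoothly from $0$ to $\frac12$, remain at $\frac12$ up to $r=\bar r$, and return to $0$. On both ramps $|rw'|\le\eta$ for a small $\eta$, and their lengths in $\ln r$ do not depend on $\bar r$.

### 2. The solution

We use $(N,\mathcal M,Z)$ as unknowns. With $\mu=rNu/2$, the other quantities are fixed by

$$X+Y=\mathcal M,\qquad Y=\frac{w\mu}b,\qquad \mu=bX+\frac{X^2-Z}{2rN},\qquad b^2=1-\frac{2\mu}{rN}.$$

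Let $N$ be near $1$, $\mathcal M$ near $M_0$, and $(1+|Z|)/r$ small. The implicit function theorem then gives $X=s\mathcal M$ and $Y=(1-s)\mathcal M$ up to $O((1+|Z|)/r)$, where $s=1/(1+w)$.

We evolve with $N'=sX/(r^2b)$, (9) and (10). These equations imply

$$N',\ \mathcal M'=O(r^{-2}),\qquad rZ'=6\mathcal M^2s^2(1-s)+O\big((1+|Z|)/r\big).\tag{C1}$$

For large $r_1$ the solution therefore extends to infinity, with $Z=O(\ln r)$ uniformly in $\bar r$. A rescaling of $t$ sets $N(\infty)=1$.

Define $p$ by (3a), and let $e_1,e_2$ be the residuals of (3b) and (3c). The residuals of the equations for $\dot{\mathcal M}$ and $\dot Z$ are $re_2-Ne_1/2$ and $2r^2P_2e_2$. Both vanish, so $e_1=e_2=0$.

By (8), $q^2=4r^2N^2p\ge4(Z-\mathcal M^2)$. With (C1), for large $r_1$,

$$q^2\ge\tfrac12Q_0^2+c\int_{r_1}^rw\,\frac{dr}r>0 .\tag{C2}$$

We can thus define $\phi$ and $\xi$ by $\dot\phi=-2\sqrt p/r$ and $\dot\xi=-v/4$, both vanishing at infinity. Since $\phi'<0$, $\xi$ is a smooth nondecreasing function of $\phi$, equal to zero near $\phi=0$. This defines the coupling. Equation (3d) follows from the Bianchi identity, so we have a monotone BH.

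### 3. Hyperbolicity and charge

For $r\ge r_1$, Eqs. (4) give

$$c_t=1+O(1/r),\qquad c_r=1+w+rw'+O(1/r),\qquad c_\theta=1+w,$$

and curvature of order $r^{-3}$. Since $\xi_\phi=r^3Nw/(4bq)$, we have $\sigma\le Cw/q$.

On $[r_1,2r_1]$ this is $O(r_1^{-4})$. Beyond $2r_1$ we have $w^2\le2\eta\int_{r_1}^r w\,dr/r$, so (C2) gives $\sigma\le C\sqrt\eta$. For fixed small $\eta$ and large $r_1$, Lemma 1 shows that the BH is hyperbolic for every $\bar r$.

Where $w=\frac12$ we have $s=\frac23$, and (C1) gives $rZ'=\frac89M^2+O(\ln r/r)$. Hence

$$d^2\ge\frac{32}9\ln\bar r-C .$$

Finally, $M\asymp M_0$ and $\xi_h=\frac14\int rw\,dr/B\asymp\bar r^2$. Letting $\bar r\to\infty$ proves the second statement of Theorem 1.
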